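\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Diederich-Forn{\ae}ss index and the Levi rank]
{Optimal bounds for the Diederich-Forn{\ae}ss index of domains with Levi-degenerate boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Shaw, and Adachi and Brinkschulte, proved that an $n$-dimensional Stein domain whose Levi form has rank $<k$ everywhere has Diederich-Forn{\ae}ss index $\le k/n$. We extend this bound to the decay rate of all negative plurisubharmonic functions, on a larger class of domains. We prove that $k/n$ is optimal among Stein domains in projective manifolds whenever $k\ge n/2$, and that it is attained by modifications of Stein spaces whenever $k$ divides $n$. In particular, we obtain in every dimension $n\ge3$ a domain of index $1/n$ whose boundary is Levi-flat and has positive normal bundle.
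\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a relatively compact domain with $C^2$ boundary in a hermitian manifold $M$ of dimension $n$, and let $\delta$ be the distance to $b\Omega$. The Diederich-Forn{\ae}ss index $I(\Omega)$ is the supremum of those $\eta\in(0,1]$ for which some defining function $\rho$ makes $-(-\rho)^\eta$ plurisubharmonic near $b\Omega$; it is $0$ if there is no such $\eta$. The index is positive for pseudoconvex domains in Stein manifolds \cite{DF77}, and it gives Sobolev estimates for the Bergman projection \cite{BC00}. In a general manifold the Levi form of $b\Omega$ can degenerate everywhere, and this forces the index down. Fu and Shaw \cite{FS16} and, for $C^3$ boundaries, Adachi and Brinkschulte \cite{AB15} proved that
\begin{equation}\label{eq:FS}
I(\Omega)\le k/n
\end{equation}
if $\Omega$ is Stein and its Levi form has rank at most $k-1$ at every boundary point.

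To our knowledge, \eqref{eq:FS} was known to be optimal only for $n=2k$. Certain disc bundles over Riemann surfaces have index $1/2$ (see \cite{Adachi17}), and Seo \cite{Seo} found the same value for analogous ball bundles over ball quotients. For Levi-flat boundaries in dimension $n\ge 3$, the evidence pointed against optimality. Adachi and Yum \cite{AY} deduced from a non-existence statement of Brinkschulte \cite{Brinkschulte19} that the index defined by strict plurisubharmonicity vanishes in this case.

In this paper we strengthen \eqref{eq:FS} and show that the constant $k/n$ is optimal for $k\ge n/2$ and for $k\mid n$. The strengthened estimate involves no defining function, and it replaces the Stein property by the following condition:
\begin{itemize}
\item[(S)] $\Omega$ carries a continuous plurisubharmonic function that is strictly plurisubharmonic on some non-empty open set.
\end{itemize}
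Stein manifolds and modifications of Stein spaces satisfy (S). Some such condition is needed, as the product of a disc and a compact manifold shows. Throughout the paper, $1\le k\le n-1$.

\begin{theorem}\label{th:decay}
Let $\Omega\subset\subset M$ be a pseudoconvex domain with $C^2$ boundary that satisfies {\rm (S)}. Suppose that the Levi form has rank at most $k-1$ at every boundary point. Then for every negative plurisubharmonic function $u$ on $\Omega$,
\[
\liminf_{t\to0^+}\ t^{-k/n}\sup_{\{\delta<t\}}|u|>0 .
\]
In particular, $I(\Omega)\le k/n$.
\end{theorem}

Thus $k/n$ also bounds the hyperconvexity index of Chen \cite{Chen17}. The next two theorems are the main results.

\begin{theorem}\label{th:stein}
Let $k\ge n/2$ and $0<\eta<k/n$. There is a Stein domain $\Omega$ with real analytic boundary in a projective manifold of dimension $n$ such that
\begin{enumerate}
\item the Levi form has rank $k-1$ at every boundary point;
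\item for some smooth defining function $\rho$, the function $-(-\rho)^\eta$ is strictly plurisubharmonic on all of $\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:cusp}
Let $n=rk$ with an integer $r\ge3$. There is a relatively compact domain $\Omega$ with real analytic boundary in a complex manifold of dimension $n$ such that
\begin{enumerate}
\item $\Omega$ is a modification of a Stein space at finitely many points;
\item the Levi form has rank $k-1$ at every boundary point;
\item for a real analytic defining function $\rho$ near $b\Omega$, the function $-(-\rho)^{\eta}$ is plurisubharmonic near $b\Omega$ for $\eta=k/n$, and strictly so for $0<\eta<k/n$.
\end{enumerate}
In particular, $I(\Omega)=k/n$.
\end{theorem}

The extreme cases $k=n-1$ and $k=1$ read as follows.

\begin{corollary}\label{co:1}
Let $n\ge3$.
\begin{enumerate}
\item The supremum of $I(\Omega)$ over smoothly bounded $n$-dimensional Stein domains without strongly pseudoconvex boundary points is $1-1/n$.
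\item The maximum of $I(\Omega)$ over $n$-dimensional domains with Levi-flat boundary that satisfy {\rm (S)} is $1/n$.
\item Some $n$-dimensional complex manifold contains a compact real analytic Levi-flat hypersurface whose normal bundle has positive curvature along the leaves.
\end{enumerate}
\end{corollary}

Part (3) shows that the main theorem of \cite{Brinkschulte19}, which is stated for arbitrary complex manifolds of dimension $\ge3$, does not hold in that generality. The example is explicit, and its curvature is computed directly in Section~\ref{sec:flat}. It does not conflict with the theorems of Brunella \cite{Brunella08} and of Biard and Iordan \cite{BI20}, in which the ambient manifold is compact K\"ahler.

Our results give the optimal exponent in Theorem~\ref{th:decay} for every $k$ when $n\le4$ or $n=6$. They leave two cases undecided: optimality when $k<n/2$ and $k\nmid n$, and optimality within the class of Stein manifolds when $k<n/2$. Ball bundles cannot settle the second case, because they are never Stein when the base has larger dimension than the fiber (an observation of Takakura reported in \cite{ALS}).

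\section{Decay of plurisubharmonic functions}\label{sec:decay}

We write $dd^c=i\de\dbar$, so that $df\wedge d^cf=i\de f\wedge\dbar f$, and we identify real $(1,1)$-forms with hermitian forms. The idea of comparing Monge-Amp\`ere mass with the degeneracy of the Levi form appears in Demailly's work \cite{Demailly87} and underlies the proof in \cite{FS16}. Here we combine it with an inequality of Chern-Levine-Nirenberg type on the shells
\[
S_t=\{z\in\Omega;\ t<\delta(z)<4t\}.
\]
In this section, $\Omega$ is as in Theorem~\ref{th:decay}, $\omega$ is the smooth hermitian metric of $M$, and constants do not depend on the small number $t>0$.

\begin{lemma}\label{lm:metric}
There are constants $C_0$ and $C$ with the following property. For every small $t$, there is a smooth function $f$ near $\ov{S_t}$ with $|f+\delta/t|<1/4$ such that the form $\beta=C_0\omega+dd^ce^f$ satisfies
\begin{equation}\label{eq:metric}
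\omega\le C\beta,\quad df\wedge d^cf\le C\beta,\quad \pm dd^cf\le C\beta\quad\text{on }S_t,\qquad \int_{S_t}\beta^n\le Ct^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
The signed distance function $\rho$, equal to $-\delta$ on $\Omega$, is $C^2$ near $b\Omega$. It suffices to prove \eqref{eq:metric} for $f=\rho/t$. Indeed, for each fixed $t$ the inequalities persist, with $2C$ in place of $C$, when $f$ is replaced by a smooth function that is close enough in $C^2$.

Along a geodesic normal to $b\Omega$, the tangential part of the real Hessian of $\rho$ is $\pm\mathcal J'\mathcal J^{-1}$, and the remaining part vanishes. Here $\mathcal J$ solves the Jacobi equation, with the identity and the shape operator of $b\Omega$ as initial data. Hence $dd^c\rho$ is Lipschitz along these geodesics, with a uniform constant, although $b\Omega$ is only $C^2$. Let $L$ be the restriction of $dd^c\rho$ to $\ker\de\rho$. It follows that on $S_t$ all eigenvalues of $L$ lie in $[-Ct,C]$, and that at least $n-k$ of them are $\le Ct$.

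Decompose a $(1,0)$-vector orthogonally as $X=X_\tau+X_\nu$ with $X_\tau\in\ker\de\rho$. Since $|X_\nu|$ is a constant multiple of $|X\rho|$, for small $t$ we have
\[
\frac{|dd^c\rho(X,\ov X)-L(X_\tau,\ov X_\tau)|}{t}\le \frac Ct\big(|X_\tau||X_\nu|+|X_\nu|^2\big)\le C'|X_\tau|^2+\frac{|X\rho|^2}{2t^2}.
\]
Now $dd^ce^f=e^f(t^{-1}dd^c\rho+t^{-2}d\rho\wedge d^c\rho)$ and $e^{-4}\le e^f\le1$. Thus, if $C_0$ is large, $\beta(X,\ov X)$ is uniformly comparable to
\[
|X|^2+t^{-1}|L|(X_\tau,\ov X_\tau)+t^{-2}|X\rho|^2,
\]
where $|L|$ is obtained from $L$ by taking absolute values of the eigenvalues. This gives the three pointwise inequalities, as well as $\beta^n\le Ct^{-(k-1)-2}\omega^n$. The last inequality follows because $S_t$ has volume $O(t)$.
\end{proof}

\begin{lemma}\label{lm:cln}
For every bounded plurisubharmonic function $v$ on $\Omega$ and every small $t$,
\[
\int_{\{\delta\ge4t\}}(dd^cv)^n\le Ct^{-k}\big(\sup_{S_t}|v|\big)^n .
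\]
\end{lemma}

\begin{proof}
Powers of $dd^cv$ are taken in the sense of Bedford and Taylor \cite{BT82}. Fix smooth functions $\chi_0,\theta_0\colon\R\to[0,1]$ such that $\chi_0=0$ on $(-\infty,2]$, $\chi_0=1$ on $[3,\infty)$, $\theta_0=1$ on $[2,3]$, and $\theta_0=0$ outside $[3/2,7/2]$. Put $\chi=\chi_0(-f)$ and $\theta=\theta_0(-f)$. Then $\theta$ has compact support in $S_t$, and $\chi$ extends to a test function on $\Omega$ that equals $1$ on $\{\delta\ge4t\}$. Set $\mu=\sup_{S_t}|v|$ and
\[
I_0=\int_{S_t}\beta^n,\qquad I_j=\int_{S_t}\theta^{2j}(dd^cv)^j\wedge\beta^{n-j}\quad(1\le j\le n-1).
\]
By \eqref{eq:metric} and the identity $d\beta=C_0\,d\omega$, the forms $d\theta$, $dd^c\theta$, $dd^c\chi$, $d\beta$ and $dd^c\beta$ have uniformly bounded $\beta$-norms. So the $\beta$-norm of $dd^c(\theta^{2j}\beta^{n-j})$ is at most $C\theta^{2j-2}$. The coefficients of a positive current are dominated by its trace, and therefore
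\[
I_j=\int_{S_t} v\,(dd^cv)^{j-1}\wedge dd^c(\theta^{2j}\beta^{n-j})\le C\mu I_{j-1}.
\]
Since $\theta=1$ on the support of $dd^c\chi$, we get in the same way
\[
\int_\Omega\chi\,(dd^cv)^n=\int_{S_t} v\,(dd^cv)^{n-1}\wedge dd^c\chi\le C\mu I_{n-1}\le C'\mu^nI_0\le C''\mu^nt^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decay}]
We may assume that $u\to0$ at $b\Omega$, since otherwise there is nothing to prove. Let $\psi$ be the function in (S), strictly plurisubharmonic on a ball $B\subset\subset\Omega$. Choose $a>0$ with $u\le-3a$ on $B$. The closure $K$ of $\{u\le-a/2\}$ is compact in $\Omega$. Take an open set $U$ with $K\subset U\subset\subset\Omega$, and $\eps>0$ with $\eps|\psi|\le a$ on $U$. Define $v=\max\{u,\eps\psi-2a\}$ on $U$ and $v=u$ on $\Omega\setminus K$. The two definitions agree on $U\setminus K$. The function $v$ is bounded and plurisubharmonic, and it equals $\eps\psi-2a$ on $B$. For small $t$, Lemma~\ref{lm:cln} gives
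\[
0<\eps^n\int_B(dd^c\psi)^n\le Ct^{-k}\big(\sup_{\{\delta<4t\}}|u|\big)^n,
\]
which is the first assertion. If $-(-\rho)^\eta$ is plurisubharmonic near $b\Omega$, we apply it to $u=\max\{-(-\rho)^\eta,-c\}$ with $c>0$ small and obtain $\eta\le k/n$.
\end{proof}

\section{Existence of Stein domains with nearly maximal index}\label{sec:stein}

This section contains the proof of Theorem~\ref{th:stein}. We start from the $\B^k$-bundle of index $1/2$ over a $k$-dimensional ball quotient $X$ studied in \cite{Seo}, and restrict it to a submanifold $Y\subset X$ of dimension $n-k$ and very high degree. Along $Y$, the defining function will be improved by a small, rapidly oscillating factor. Both $Y$ and this factor are pulled back from an abelian variety.

Let $\kappa$ be a positive hermitian form on a vector space of dimension $g$. For a hermitian form $G$, let $\sigma_l(G)$ be the $l$-th elementary symmetric function of its eigenvalues with respect to $\kappa$, with $\sigma_0=1$. We call $G$ \emph{$j$-positive} if $\sigma_l(G)>0$ for $1\le l\le j$. Equivalently, $G^l\wedge\kappa^{g-l}>0$ for these $l$. By a \emph{polarization} of an abelian variety we mean a translation invariant K\"ahler form, some positive multiple of which has rational periods.

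\begin{lemma}\label{lm:abelian}
Let $A$ be an abelian variety of dimension $g$ with a polarization $\kappa$, let $1\le j\le g$, and let $\mathcal K$ be a compact set of translation invariant $j$-positive forms. Then there are sections $s_1,\dots,s_{g-j}$ of an ample, globally generated line bundle on $A$, and a compact neighborhood $W$ of their common zero set, with the following property. For each $G\in\mathcal K$ there is $v\in C^\infty(A)$ such that $G+dd^cv$ is positive definite at every point of $W$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ has rational periods. Let $\kappa_0$ be the standard symplectic form on $\R^{2g}$, and let $\mathfrak H$ be the Siegel space of linear complex structures $J$ for which $\kappa_0$ is a positive $(1,1)$-form. Put $A_J=(\R^{2g}/\Z^{2g},J)$. Let $\mathcal K_J$ be the compact set of invariant $(1,1)$-forms on $A_J$ whose eigenvalues with respect to $\kappa_0$ are those of some member of $\mathcal K$ with respect to $\kappa$. Call $J$ \emph{good} if the lemma holds for $(A_J,\kappa_0,\mathcal K_J)$.

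We first find one good point. By a theorem of Mattuck (\cite{Mattuck58}; see \cite[\S17.4]{BL04}), there is $J_0\in\mathfrak H$ such that, for all $p$, every rational $(p,p)$-class on $A_{J_0}$ is a multiple of $\kappa_0^p$. Let $V\subset A_{J_0}$ be a transversal intersection of the zero divisors of $g-j$ theta functions $s_1,\dots,s_{g-j}$ of order three. An irreducible subvariety $Z\subset V$ of dimension $p\ge1$ has class $c\,\kappa_0^{g-p}$ in $A_{J_0}$, with $c>0$. Since $p\le j$, for $G\in\mathcal K_{J_0}$ and $t\ge0$ we have
\[
\int_Z(G+t\kappa_0)^p=c\sum_{l=0}^p\binom pl t^{p-l}\int_{A_{J_0}}G^l\wedge\kappa_0^{g-l}>0 .
\]
The theorem of Demailly and P\u aun \cite{DP04} states that the K\"ahler cone of a compact K\"ahler manifold is a connected component of the set of real $(1,1)$-classes $\alpha$ with $\int_Z\alpha^{\dim Z}>0$ for all irreducible subvarieties $Z$. As $G+t\kappa_0$ is K\"ahler for large $t$, the class of $G|_V$ is K\"ahler. So $(G+dd^cv)|_V>0$ for some smooth function $v$, which we extend to $A_{J_0}$. Fix a hermitian metric on the line bundle. At points of $V$, the form $dd^c\sum|s_i|^2$ is semipositive with kernel $TV$. After adding a large multiple of $\sum|s_i|^2$ to $v$, the form $G+dd^cv$ is therefore positive in all directions near $V$. The same $v$ serves for all forms close to $G$. By compactness, there are finitely many functions $v_1,\dots,v_N$ and a compact neighborhood $W$ of $V$ such that each $G\in\mathcal K_{J_0}$ satisfies $G+dd^cv_\nu>0$ on $W$ for some $\nu$.

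Next we vary $J$, keeping $W$ and the $v_\nu$ fixed on the real torus. The set $\mathcal K_J$ and the forms $dd^c_Jv_\nu$ depend continuously on $J$, so the last property persists for $J$ near $J_0$. The standard basis of theta functions of order three also depends continuously on $J$. If we keep the coefficients of the $s_i$ in this basis fixed, their common zero set stays in the interior of $W$ for $J$ near $J_0$. Hence all $J$ in a neighborhood of $J_0$ are good.

Finally, write $A=E/\Lambda$. A symplectic basis of $(\Lambda\otimes\Q,\kappa)$ identifies $(E,\kappa)$ with $(\R^{2g},\kappa_0)$, the space $\Lambda\otimes\Q$ with $\Q^{2g}$, and the complex structure of $E$ with a point $J\in\mathfrak H$. A change of basis moves $J$ by an arbitrary element of $\mathrm{Sp}(2g,\Q)$. This group is dense in $\mathrm{Sp}(2g,\R)$, which is transitive on $\mathfrak H$. We can therefore arrange that $J$ is good. Choose an integer $q>0$ with $q\Lambda\subset\Z^{2g}$. Then $\pi(x)=qx$ is an isogeny $A\to A_J$, and
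\[
G+dd^c(q^{-2}v\circ\pi)=q^{-2}\pi^*(G+dd^cv)
\]
for every constant form $G\in\mathcal K\subset\mathcal K_J$. Pulling back the line bundle, the sections and $W$ by $\pi$ completes the proof.
\end{proof}

Let $\B$ be the unit ball in $\C^k$, with the invariant metric $\omega_\B=-dd^c\log(1-|z|^2)$. The next lemma is a weak form of the equidistribution of Hecke translates, for which we give a direct proof.

\begin{lemma}\label{lm:albanese}
For every $\eps\in(0,1)$ there are a torsion-free cocompact lattice $\Gamma\subset\Aut(\B)$, a polarized abelian variety $(A,\kappa)$, and a holomorphic map $\varphi\colon\B/\Gamma\to A$ such that
\[
(1-\eps)\omega_\B\le\varphi^*\kappa\le(1+\eps)\omega_\B .
\]
\end{lemma}

\begin{proof}
By Kazhdan \cite{Kazhdan77}, there is a torsion-free cocompact arithmetic lattice $\Gamma_0\subset\Aut(\B)$ with non-zero first Betti number. Since $\Gamma_0$ is arithmetic, its commensurator $\Delta$ is dense in $\Aut(\B)$ \cite{Borel66}. Let $\varphi_0\colon\B\to A_0$ be induced by the Albanese map of the projective manifold $\B/\Gamma_0$, and let $\kappa_0$ be a polarization of $A_0$. The form $\beta=\varphi_0^*\kappa_0$ is semipositive, $\Gamma_0$-invariant and not identically zero.

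We regard hermitian forms as functions on the unit tangent bundle $S$ of $\B$, so that $\omega_\B$ is the constant $1$. The group $\Aut(\B)$ acts transitively on $S$ and preserves a Riemannian metric. If a continuous function $h$ on $S$ is invariant under a lattice $\Gamma'$ commensurable with $\Gamma_0$, let $\langle h\rangle$ be its mean over $S/\Gamma'$. This mean does not depend on $\Gamma'$, and $\langle\gamma^*h\rangle=\langle h\rangle$ for $\gamma\in\Delta$.

Let $\mathcal C$ be the set of $\Gamma_0$-invariant functions that are finite convex combinations, with rational coefficients, of the functions $\gamma^*\beta$, $\gamma\in\Delta$. Its members have mean $\langle\beta\rangle$ and are uniformly bounded and uniformly Lipschitz. So its closure $\ov{\mathcal C}$ in $C(S/\Gamma_0)$ is non-empty, compact and convex. Let $h$ be the unique element of $\ov{\mathcal C}$ that minimizes $\langle h^2\rangle$.

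Fix $\gamma\in\Delta$, and let $\alpha_1=1,\alpha_2,\dots,\alpha_N$ represent the cosets in $(\Gamma_0\cap\gamma^{-1}\Gamma_0\gamma)\backslash\Gamma_0$. The operator $H=N^{-1}\sum(\gamma\alpha_i)^*$ preserves $\mathcal C$, and hence $\ov{\mathcal C}$. Each function $(\gamma\alpha_i)^*h$ has the same mean square as $h$. Thus $\langle(Hh)^2\rangle\le\langle h^2\rangle$, with equality only if all these functions coincide. By the choice of $h$, we get $h=Hh=\gamma^*h$. Since $\Delta$ is dense, $h$ is the constant $\langle\beta\rangle>0$.

Consequently, there are $\gamma_1,\dots,\gamma_l\in\Delta$ and positive rational numbers $a_i$ such that $\langle\beta\rangle^{-1}\sum a_i\gamma_i^*\beta$ lies between $1-\eps$ and $1+\eps$. We take
\[
\Gamma=\Gamma_0\cap\bigcap_i\gamma_i^{-1}\Gamma_0\gamma_i,\qquad A=A_0^l,\qquad\varphi=(\varphi_0\circ\gamma_i)_i,
\]
and $\kappa=\langle\beta\rangle^{-1}\sum a_i\operatorname{pr}_i^*\kappa_0$.
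\end{proof}

In the rest of the paper we use the identity
\begin{equation}\label{eq:exp}
dd^c(-e^{-\eta T})=\eta e^{-\eta T}\big(dd^cT-\eta\,dT\wedge d^cT\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:stein}]
Put $m=n-k$, so that $1\le m\le k$. Fix $\eta'$ with $\eta<\eta'<k/n$, and let $s=\eta/(1-\eta')$. Then $s<k/m$. If $a$ is a $(1,0)$-covector on $\B$ of length at most $1$, the eigenvalues of $\omega_\B-s\,ia\wedge\bar a$ with respect to $\omega_\B$ are $1-s|a|^2,1,\dots,1$. Hence
\begin{equation}\label{eq:sigma}
\sigma_l(\omega_\B-s\,ia\wedge\bar a)=\binom kl\Big(1-\frac{ls|a|^2}{k}\Big)\ge1-\frac{ms}{k}>0,\qquad1\le l\le m.
\end{equation}
By compactness, there is $\eps\in(0,1)$ such that all these forms remain $m$-positive with respect to every hermitian form between $(1-\eps)\omega_\B$ and $(1+\eps)\omega_\B$. Let $\Gamma$, $(A,\kappa)$ and $\varphi$ be given by Lemma~\ref{lm:albanese} for this $\eps$. Put $X=\B/\Gamma$ and $g=\dim A$. Note that $\varphi$ is an immersion.

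\smallskip
\emph{Step 1: the ball bundle.} Let $\Aut(\B)$ act on $\B\times\CP^k$ by $\gamma(z,w)=(\gamma z,\ov{\gamma\bar w})$. Consider the bundle $p\colon P=(\B\times\CP^k)/\Gamma\to X$ and the domain $D=(\B\times\B)/\Gamma\subset P$. With $z\cdot w=\sum z_iw_i$, the function
\[
Q(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot w|^2}
\]
is $\Aut(\B)$-invariant, and $-Q$ is a real analytic defining function near $\ov D$. Let $T=-\log Q$. Then $dd^cT=\omega_z+\omega_w$, the sum of the metrics $\omega_\B$ of the two factors. So $T$ is a strictly plurisubharmonic exhaustion function, and $D$ is Stein.

Write $\de T=a+b$, where $a$ involves only $dz$ and $b$ only $dw$. The form
\[
a=\frac{\bar z\cdot dz}{1-|z|^2}-\frac{w\cdot dz}{1-z\cdot w}
\]
is invariant and smooth on $\ov D$. Moving $z$ to the origin shows that $|a|_{\omega_z}\le1$. By symmetry, $|b|_{\omega_w}\le1$ on $D$. Since $|a+b|^2\le|a|^2/(1-\eta')+|b|^2/\eta'$ on each tangent vector, we obtain
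\begin{equation}\label{eq:split}
dd^cT-\eta\,dT\wedge d^cT\ge F+(1-\eta/\eta')\,\omega_w,\qquad F=\omega_z-s\,ia\wedge\bar a .
\end{equation}
For $x\in\ov D$ we view $F_x$ as a hermitian form on $T_{p(x)}X$. It need not be positive, but by the choice of $\eps$ it is $m$-positive with respect to $\varphi^*\kappa$.

\smallskip
\emph{Step 2: passage to the abelian variety.} Identify all tangent spaces of $A$ with one vector space $E$. For $x\in\ov D$, let $E_x=d\varphi(T_{p(x)}X)$, and split $E=E_x\oplus E_x^\perp$ orthogonally with respect to $\kappa$. Transport $F_x$ to $E_x$ by $d\varphi$, and for $R>0$ set $G_x=F_x\oplus R\kappa|_{E_x^\perp}$. Then $\varphi^*G_x=F_x$ at $p(x)$, and
\[
\sigma_l(G_x)=\sum_i\sigma_i(F_x)\binom{g-k}{l-i}R^{l-i}.
\]
Let $j=g-k+m$. For $l\le j$, the highest power of $R$ occurs at $i=\max\{0,l-g+k\}\le m$, so its coefficient has a positive lower bound on $\ov D$. Fix $R$ so large that all the $G_x$ are $j$-positive. They depend continuously on $x$ and thus form a compact set. Lemma~\ref{lm:abelian} gives $g-j=k-m$ sections $s_1,\dots,s_{k-m}$ and a compact neighborhood $W$ of their common zero set.

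A function $v$ with $G_x+dd^cv>0$ on $W$ has the same property for all nearby $x$. Hence there are finitely many functions $v_\nu\in C^\infty(A)$, smooth functions $\chi_\nu\ge0$ on $P$ with $\sum\chi_\nu=1$ on $\ov D$, and $c>0$ such that
\begin{equation}\label{eq:family}
G_x+\sum_\nu\chi_\nu(x)\,(dd^cv_\nu)_y\ge c\,\kappa\qquad\text{for all }x\in\ov D,\ y\in W.
\end{equation}

\smallskip
\emph{Step 3: the oscillating factor.} For a positive integer $\lambda$, let $\lambda\varphi\colon X\to A$ be $\varphi$ followed by multiplication by $\lambda$. Let $\Phi_\lambda=(\lambda\varphi)\circ p$, and define
\[
u_\lambda=\lambda^{-2}\sum_\nu\chi_\nu\cdot(v_\nu\circ\Phi_\lambda)\in C^\infty(P).
\]
With respect to a fixed hermitian metric on $P$,
\[
du_\lambda=O(\lambda^{-1}),\qquad dd^cu_\lambda=\lambda^{-2}\sum_\nu\chi_\nu\,\Phi_\lambda^*dd^cv_\nu+O(\lambda^{-1}).
\]
On $D$ these estimates also hold with respect to $\omega_z+\omega_w$, which dominates a positive multiple of the fixed metric. At a point $x$ we have $F_x=\lambda^{-2}\Phi_\lambda^*G_x$. So if $x\in D$ and $\Phi_\lambda(x)\in W$, then \eqref{eq:family} gives
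\[
F+dd^cu_\lambda\ge c(1-\eps)\,\omega_z-C\lambda^{-1}(\omega_z+\omega_w)\quad\text{at }x.
\]
Put $T_\lambda=T+u_\lambda$. Since $dT$ is bounded with respect to $\omega_z+\omega_w$, it follows from \eqref{eq:split} that
\begin{equation}\label{eq:final}
dd^cT_\lambda-\eta\,dT_\lambda\wedge d^cT_\lambda\ge(c'-C'\lambda^{-1})(\omega_z+\omega_w)\quad\text{on }D\cap\Phi_\lambda^{-1}(W),
\end{equation}
where $c',C'>0$ do not depend on $\lambda$. Fix $\lambda>C'/c'$.

\smallskip
\emph{Step 4: the domain.} The map $\lambda\varphi$ is finite. The complete linear system containing the $s_i$ therefore pulls back to a base point free system of ample divisors on $X$. Replace the $s_i$ by generic sections so close to them that their common zero set still lies in $W$. By Bertini's theorem and ampleness, their pull-backs cut out a non-empty submanifold of $X$ of dimension $m$ (all of $X$ if $m=k$). Let $Y$ be a component of it, and put
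\[
M=p^{-1}(Y),\qquad\Omega=D\cap M,\qquad\rho=-Qe^{-u_\lambda}|_M .
\]
The manifold $M$ is a $\CP^k$-bundle over a projective manifold, so it is projective, and its dimension is $m+k=n$. The domain $\Omega$ is a closed submanifold of $D$, so it is Stein. Locally, $b\Omega$ is the product of an open set in $Y$ and the unit sphere of $\C^k$. It is thus real analytic, with Levi form of rank $k-1$. Finally, $\rho$ is a smooth defining function near $\ov\Omega$, and $\Phi_\lambda(M)\subset W$. By \eqref{eq:exp} and \eqref{eq:final}, $-(-\rho)^\eta=-e^{-\eta T_\lambda}$ is strictly plurisubharmonic on $\Omega$.
\end{proof}

\section{Extremal domains and Levi-flat boundaries}\label{sec:flat}

We turn to Theorem~\ref{th:cusp}. The group used below is a cusp group of Hilbert modular type for $k=1$, and of Hilbert-Picard type for $k>1$. We let it act across one face of a product of balls. For $k=1$ and $n=2$, this produces the known Levi-flat hypersurface in a hyperbolic Inoue surface (see \cite[Example~14]{ABiard}). Higher-dimensional analogues of those surfaces were constructed by Sankaran \cite{Sankaran89}.

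Let $K$ be a totally real number field of degree $r$, with ring of integers $\mathcal O$ and group of totally positive units $U$. Extend the $r$ real embeddings of $K$ to $K(i)$ by $i\mapsto i$, and denote the images of an element $a$ by $a_1,\dots,a_r$. These embeddings realize $\mathcal O$ as a lattice in $\R^r$ and $\mathcal O[i]$ as a lattice in $\C^r$. Each $e\in U$ satisfies $e_1\cdots e_r=1$. By Dirichlet's unit theorem, $e\mapsto(\log e_1,\dots,\log e_{r-1})$ maps $U$ isomorphically onto a lattice in $\R^{r-1}$.

On $\C^n=(\C^{k-1}\times\C)^r$, with coordinates $(z_j,w_j)_{1\le j\le r}$, put
\[
q_j=\Im w_j-|z_j|^2,\qquad Q=q_1\cdots q_r,\qquad \widetilde Z=\{q_1>0,\dots,q_{r-1}>0\}.
\]
No condition is imposed on $q_r$. For $a\in\mathcal O[i]^{k-1}$, $b\in\mathcal O$ and $e\in U$, consider the maps given in the $j$-th factor by
\begin{align*}
\tau_{a,b}(z_j,w_j)&=\big(z_j+a_j,\ w_j+b_j+2i\,z_j\cdot\bar a_j+i|a_j|^2\big),\\
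\mu_e(z_j,w_j)&=(e_jz_j,\ e_j^2w_j).
\end{align*}
They satisfy
\[
\tau_{a,b}\tau_{a',b'}=\tau_{a+a',\,b+b'-2\Im(a'\cdot\bar a)},\qquad\mu_e\tau_{a,b}\mu_e^{-1}=\tau_{ea,\,e^2b}.
\]
Hence the maps $\tau_{a,b}\mu_e$ form a group $\Gamma$. The map $\tau_{a,b}$ preserves each $q_j$, and $\mu_e$ multiplies $q_j$ by $e_j^2$. So $\Gamma$ preserves both $\widetilde Z$ and $Q$.

\begin{lemma}\label{lm:quotient}
The group $\Gamma$ acts freely and properly discontinuously on $\widetilde Z$. On the complex manifold $Z=\widetilde Z/\Gamma$, the function $Q\colon Z\to\R$ is a proper submersion.
\end{lemma}

\begin{proof}
Suppose that $\tau_{a,b}\mu_e$ sends some point of a given compact subset of $\widetilde Z$ into that subset. Comparing the values of $q_1,\dots,q_{r-1}$ bounds $\log e_1,\dots,\log e_{r-1}$, which leaves finitely many $e$. The coordinates $z_j$ then bound all the $a_j$, and the coordinates $w_j$ bound all the $b_j$. This leaves finitely many $a$ and $b$. At a fixed point, the same comparison gives $e=1$, $a=0$ and $b=0$.

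Now take a point with $|Q|\le C$. Applying some $\mu_e$, we bring $(\log q_j)_{j<r}$ into a fixed bounded set. Then $q_r$ is bounded as well. Applying some $\tau_{a,0}$ and then some $\tau_{0,b}$, we bring all the $z_j$ and $\Re w_j$ into fixed bounded sets. The point now lies in a fixed compact subset of $\widetilde Z$, so $Q$ is proper on $Z$. It is a submersion because $\de Q/\de(\Im w_r)=q_1\cdots q_{r-1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cusp}]
On the connected set $\{Q>0\}\subset\widetilde Z$, put $T_j=-\log q_j$ and $T=\sum T_j=-\log Q$. We have
\[
dd^cT_j=q_j^{-1}dd^c|z_j|^2+dT_j\wedge d^cT_j .
\]
This form is positive definite in the variables $(z_j,w_j)$, so $T$ is strictly plurisubharmonic. By the Cauchy-Schwarz inequality,
\[
dT\wedge d^cT\le r\sum_j dT_j\wedge d^cT_j\le r\,dd^cT .
\]
In view of \eqref{eq:exp}, the function $-Q^\eta$ is plurisubharmonic on $\{Q>0\}\subset Z$ for $\eta=1/r=k/n$, and strictly so for $0<\eta<1/r$.

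It remains to close the end where $Q\to+\infty$. We use the filling theorem of Rossi \cite{Rossi65} and Andreotti-Siu \cite{AS70}. It states that if a connected complex manifold of dimension $\ge3$ has a smooth strictly plurisubharmonic function $T$ that maps it properly onto $\R$, then $\{T>0\}$ embeds as an open subset of a normal Stein space $\Omega'$, in such a way that $\Omega'\setminus\{T>c\}$ is compact for every $c\ge0$. By Lemma~\ref{lm:quotient}, this applies to $\{Q>0\}\subset Z$, where $\{T>0\}=\{0<Q<1\}$. The singular set of $\Omega'$ is a compact analytic subset of a Stein space, hence finite. Let $\Omega\to\Omega'$ be a resolution of these singularities.

Glue $\Omega$ to $\{Q<1\}\subset Z$ along $\{0<Q<1\}$. This gives a complex manifold $M$ in which $\Omega$ is relatively compact, with boundary $\{Q=0\}$ and defining function $\rho=-Q$ near the boundary. Locally, the boundary is the product of an open set in $\C^{n-k}$ and the hypersurface $\{\Im w_r=|z_r|^2\}\subset\C^k$. So its Levi form is semipositive of rank $k-1$. This proves (1)--(3). By (1), $\Omega$ satisfies (S), and Theorem~\ref{th:decay} together with (3) gives $I(\Omega)=k/n$.
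\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:1}]
Part (1) follows from Theorems~\ref{th:decay} and \ref{th:stein} with $k=n-1$. Part (2) follows from Theorems~\ref{th:decay} and \ref{th:cusp} with $k=1$.

For part (3), only Lemma~\ref{lm:quotient} is needed. Take $k=1$ and $r=n$, write $y_j=\Im w_j$, and let $\mathbb H$ be the upper half-plane. The group $\Gamma$ consists of the maps $w_j\mapsto e_j^2w_j+b_j$, and
\[
\{Q=0\}=(\mathbb H^{n-1}\times\R)/\Gamma\ \subset\ Z=(\mathbb H^{n-1}\times\C)/\Gamma
\]
is a compact real analytic Levi-flat hypersurface. Its leaves are the images of the sets $\mathbb H^{n-1}\times\{x\}$, $x\in\R$. On the covering, the class of $\de/\de w_n$ is a leafwise holomorphic frame of the normal bundle. Define its length to be $y_1\cdots y_{n-1}$. This metric is $\Gamma$-invariant, because $e_1^2\cdots e_n^2=1$. Its curvature along the leaves is
\[
-dd^c\log(y_1\cdots y_{n-1})^2=\sum_{j=1}^{n-1}\frac{i\,dw_j\wedge d\bar w_j}{2y_j^2}>0 .\qedhere
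\]
\end{proof}

\end{document}
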